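\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{mathtools,booktabs}
\hideLIPIcs
\nolinenumbers

\title{A short proof of the exact guarantee for \texorpdfstring{$k$}{k}-rollercoasters}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the exact guarantee for k-rollercoasters}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\inc}{\prec_{+}}
\newcommand{\dec}{\prec_{-}}
\newcommand{\ie}{\mathsf{ie}}
\newcommand{\de}{\mathsf{de}}
\newcommand{\is}{\mathsf{is}}
\newcommand{\ds}{\mathsf{ds}}

\begin{document}
\maketitle

\begin{abstract}
A sequence of distinct numbers is a $k$-rollercoaster if each of its
monotone runs has at least $k$ points. Kim and Manea~[arXiv, 2026]
determined, for all $k\ge3$ and all $n$, the length of $k$-rollercoaster
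that is guaranteed to occur as a subsequence of an $n$-point permutation.
We give a short, self-contained proof of their theorem, including its
sharpness. The guarantee comes from one pigeonhole count on two
partitions of the permutation into decreasing subsequences. The extremal
examples form one family, made of decreasing blocks placed in increasing
order.
\end{abstract}

\paragraph*{Disclosure of AI assistance.}
This note, including its proofs, was produced by an AI system.
No step relies on a computer calculation.

\section{Introduction}\label{sec:intro}
A \emph{run} of a sequence of distinct numbers is a maximal contiguous
part that is increasing or decreasing. Two consecutive runs have one
point in common. For $k\ge3$, a nonempty sequence is a
\emph{$k$-rollercoaster}, or just a \emph{rollercoaster}, if none of its
runs has fewer than $k$ points. Thus $(6,4,1,2,5,7)$ is a
$3$-rollercoaster, with runs $(6,4,1)$ and $(1,2,5,7)$. For a
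permutation $S$, let $\rc_k(S)$ be the greatest number of points in a
subsequence of $S$, not necessarily contiguous, that is a rollercoaster.
It is $0$ if there is no such subsequence. The \emph{guarantee} $f_k(n)$
is the least value of $\rc_k(S)$ over all $n$-point permutations $S$.

The Erd\H{o}s--Szekeres theorem~\cite{ErdosS35} shows that $f_k(n)>0$
precisely when $n>(k-1)^2$. Biedl et al.~\cite{BiedlBCLMNS18}, who used
rollercoasters to draw trees on point sets, showed that
$f_3(n)=\ceil{n/2}$ for $n\ge8$. They also showed that
$f_k(n)\ge\frac{n}{2(k-1)}-\frac{3k}{2}$ for $k\ge4$ and $n>(k-1)^2$.
Kim and Manea recently found the exact value in all cases.

\begin{theorem}[Kim and Manea~\cite{KimM26}]\label{thm:main}
Let $k\ge3$ and $n\ge0$ be integers, and put $q=k-1$. Then
\[
 f_k(n)=
 \begin{cases}
 0,&0\le n\le q^2,\\
 2q-\floor{\sqrt{2q^2-n}},&q^2<n<2q^2,\\
 \ceil{n/q},&n\ge2q^2,
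 \end{cases}
\]
and in each case an explicit $n$-point permutation attains this value.
\end{theorem}

Our contribution is a simpler proof of the whole of
Theorem~\ref{thm:main}. It assumes no result from~\cite{KimM26} or from
elsewhere.

\subparagraph*{Proof strategy.}
We bound the size of a permutation $S$ with $\rc_k(S)\le L$.
Deleting the points at which no rollercoaster starts reduces the problem
to $L<3q$. We then partition $S$ into decreasing subsequences in two
ways: by the length of the longest increasing subsequence that ends at a
point, and by the length of the longest one that starts there. We mark
a prescribed number of points at the front of each class of the first
partition, and at the back of each class of the second. The prescribed
numbers add up to the size of the extremal permutation.

An unmarked point lies on a decreasing subsequence of more than $q$
points, with increasing subsequences of known lengths attached at both
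ends. These pieces contain a rollercoaster longer than $L$, unless the
point is of a special kind that we call falling. Either $S$ or its
upside-down copy has no falling point, and in that one every point is
marked.

\subparagraph*{Comparison with the earlier proof.}
The only earlier proof for general $k$ that we know is the one
in~\cite{KimM26}. From it we take most of our notation, the idea of
bounding $|S|$ in terms of $L$, and the reduction of $L$ in steps
of~$q$. Its main work is in the range $2q<L<3q$. There, Kim and Manea
extract a core from $S$, cut it into three labelled layers, and bound
the size of any such layered structure. This takes an exchange argument
for increasing subsequences, a relabelling, a count from two ends, and
an induction by averaging.

Their count from two ends~\cite[Lemma~12]{KimM26} is the closest
precursor of our marking. It uses the same threshold for all classes.
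The new idea is to let the threshold drop from class to class, and to
apply it to all of $S$. The count is then exact, and the core, the
layers, the exchange, the relabelling and the averaging are no longer
needed. Our use of symmetry corresponds to their choice between the core
and its value complement~\cite[Lemma~9]{KimM26}. The marking also covers
$L\le2q$, which they treat separately. In that range we replace their
seven-block construction by one that is verified in a few lines.

\subparagraph*{Related work.}
Labelling points by lengths of monotone subsequences goes back to
Seidenberg~\cite{Seidenberg59}. The classes of our first partition are
the piles in Hammersley's proof~\cite{Hammersley72} of the
Erd\H{o}s--Szekeres theorem, which are also those of patience
sorting~\cite{AldousD99}. Chung~\cite{Chung80} studied subsequences with
a bounded number of runs and no condition on their lengths. In work on
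her problem, Gong~\cite{Gong25} attaches an increasing subsequence to the
front of a pile, as we do. The extremal examples in~\cite{Gong25}, like
ours, include sequences of decreasing blocks with the largest blocks in
the middle. Algorithms for finding rollercoasters are given
in~\cite{BiedlBCLMNS18,GawrychowskiMS22,KimM26}; we do not consider them
here.

\section{Definitions for chains and ranks}\label{sec:definitions}
Fix $k\ge3$, let $q=k-1$, and write $[m]=\{1,\ldots,m\}$. The entries of
a permutation $S$ are its \emph{points}. The words \emph{before},
\emph{after}, \emph{first} and \emph{last} refer to positions. We
identify a set of points with the subsequence it forms, and a
subsequence with the permutation that has the same relative order.
If $p$ comes before $p'$, we write $p\inc p'$ when $p'$ has the larger
value, and $p\dec p'$ otherwise.

A \emph{chain} is an increasing or decreasing subsequence; a single
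point counts as both. A chain is \emph{long} if it has more than $q$
points. Long chains are rollercoasters. Hence, if $L\ge q$ and
$\rc_k(S)\le L$, then every chain of $S$ has at most $L$ points.

If the last point of a subsequence $X$ is the first point of a
subsequence $Y$, we write $XY$ for their union, which has $|X|+|Y|-1$
points. When $X$ and $Y$ are rollercoasters, so is $XY$, because each run
of $XY$ contains a run of $X$ or a run of $Y$.

The \emph{ranks} $\ie(p)$ and $\is(p)$ are the greatest lengths of an
increasing chain of $S$ that ends at $p$ and of one that starts at $p$.
The ranks $\de(p)$ and $\ds(p)$ are defined in the same way for
decreasing chains. Adding one point to a longest chain shows that
\begin{equation}\label{eq:ranks}
\begin{aligned}
 p\inc p'&\ \Longrightarrow\ \ie(p)<\ie(p')\ \text{ and }\ \is(p)>\is(p'),\\
 p\dec p'&\ \Longrightarrow\ \de(p)<\de(p')\ \text{ and }\ \ds(p)>\ds(p').
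\end{aligned}
\end{equation}
We call a point $p$
\begin{itemize}
\item \emph{rising} if $\ie(p),\is(p)>q$ and $\de(p),\ds(p)\le q$;
\item \emph{falling} if $\de(p),\ds(p)>q$ and $\ie(p),\is(p)\le q$.
\end{itemize}
Reversing the order of the values exchanges rising and falling points,
and leaves $\rc_k(S)$ unchanged.

\begin{lemma}\label{lem:symmetry}
No permutation has both a rising point and a falling point.
\end{lemma}
\begin{proof}
Suppose that $p$ is rising and $p'$ is falling, so $p\ne p'$. If the two
points form an increasing pair, in either order, then~\eqref{eq:ranks}
gives $\ie(p')>q$ or $\is(p')>q$. If they form a decreasing pair, it
gives $\de(p)>q$ or $\ds(p)>q$. Each outcome contradicts the definitions.
\end{proof}

\section{The exact value of \texorpdfstring{$f_k(n)$}{f\_k(n)}}\label{sec:extremal}
Let $N_k(L)$ be the largest size of a permutation $S$ with
$\rc_k(S)\le L$. We first determine this function, as
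in~\cite[Theorem~4]{KimM26}, and then invert it. Given an integer
$L\ge q$, define for $i\in[L]$
\[
 w_i=\begin{cases}L,&L-q<i\le q,\\ q,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:size}
For every integer $L\ge q$,
\[
 N_k(L)=w_1+\cdots+w_L=
 \begin{cases}
 2q^2-(2q-L)^2,&q\le L\le2q,\\
 qL,&L\ge2q.
 \end{cases}
\]
\end{theorem}

The second equality is arithmetic. If $L\ge2q$, no index satisfies
$L-q<i\le q$. If $L\le2q$, exactly $2q-L$ indices do, and the sum is
$qL+(2q-L)(L-q)=2q^2-(2q-L)^2$.

\subsection{The construction}\label{sec:construction}
Let $W_L$ consist of $L$ consecutive blocks, where the $i$th block is a
decreasing sequence of $w_i$ points whose values exceed those of all
earlier blocks. For $q=3$, for instance,
\[
 W_5=(3,2,1\mid6,5,4\mid11,10,9,8,7\mid14,13,12\mid17,16,15).
\]

\begin{lemma}\label{lem:construction}
For every $L\ge q$, we have $\rc_k(W_L)\le L$.
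\end{lemma}
\begin{proof}
A decreasing chain stays inside one block, and an increasing chain meets
each block at most once. So no chain has more than $L$ points, and it is
enough to show that no rollercoaster has two runs. Suppose that two runs
of a rollercoaster meet at a point $p$ of block $i$. The decreasing one
lies in this block, so $w_i>q$, and hence $L-q<i\le q$. Then
$\ie(p)=i\le q$ and $\is(p)=L+1-i\le q$, so the increasing one is too
short.
\end{proof}

\subsection{The count for \texorpdfstring{$L<3q$}{L<3q}}\label{sec:marking}

\begin{lemma}\label{lem:marking}
If $q\le L<3q$ and $\rc_k(S)\le L$, then at most $w_1+\cdots+w_L$ points
of $S$ are not falling.
\end{lemma}
\begin{proof}
For $i\in[L]$, let
\[
 E_i=\{p:\ie(p)=i\},\qquad F_i=\{p:\is(p)=L+1-i\}.
\]
By~\eqref{eq:ranks}, these sets are decreasing chains or empty. Since
chains have at most $L$ points, each of the two families partitions $S$.
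Define the thresholds
\[
 t_i=\begin{cases}
 q,&i\le q,\\
 2q-i,&q<i\le L-q,\\
 0,&i>\max(q,L-q).
 \end{cases}
\]
As $L-q<2q$, they satisfy $q\ge t_1\ge\cdots\ge t_L\ge0$ and
\begin{equation}\label{eq:thresholds}
 i+t_i>L-q\quad\text{if } i>q,
 \qquad\qquad
 i+t_i\le2q\quad\text{if } i\le L-q.
\end{equation}
For each $i\in[L]$, \emph{mark the first $t_i$ points of $E_i$ and the
last $w_i-t_i$ points of $F_i$}. A set with fewer points than this is
marked entirely. Table~\ref{tab:marks} shows two examples. At most
$w_1+\cdots+w_L$ points are marked, so it suffices to prove that every
unmarked point is falling.

Let $p\in E_i\cap F_j$ be unmarked. An increasing chain of
$\ie(p)+\is(p)-1=L+i-j$ points passes through $p$, so $i\le j$ and
$t_i\ge t_j$. Let $D$ consist of the points of $E_i$ before $p$, the
point $p$ itself, and the points of $F_j$ after $p$. This is a decreasing
chain. Since $p$ is unmarked, $D$ has at least $t_i$ points before $p$
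and at least $w_j-t_j$ points after it. Therefore
\begin{equation}\label{eq:descent}
 |D|\ \ge\ t_i+1+(w_j-t_j)\ >\ w_j\ \ge\ q,
\end{equation}
and $D$ is long. Also $w_j<|D|\le L$, which rules out $L-q<j\le q$.
Consequently, $t_j=0$ whenever $j>L-q$.

The first point of $D$ is in $E_i$, so it ends an increasing chain $A$
with $|A|=i$. The last point of $D$ is in $F_j$, so it starts an
increasing chain $B$ with $|B|=L+1-j$. Thus $A$ is long exactly when
$i>q$, and $B$ is long exactly when $j\le L-q$.

\textbf{Case 1:} $A$ and $B$ are both long. Then $ADB$ is a rollercoaster
with at least $3q+1>L$ points.

\textbf{Case 2:} only $A$ is long. Then $i>q$ and $t_j=0$.
By~\eqref{eq:descent} and~\eqref{eq:thresholds}, the rollercoaster $AD$
has $i+|D|-1\ge i+t_i+q>L$ points.

\textbf{Case 3:} only $B$ is long. Then $t_i=q$ and $j\le L-q$.
By~\eqref{eq:descent} and~\eqref{eq:thresholds}, the rollercoaster $DB$
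has $|D|+L-j\ge L+1+2q-(j+t_j)>L$ points.

\textbf{Case 4:} neither is long. Then $t_i=q$ and $t_j=0$, so $D$ has at
least $q$ points on each side of $p$, and $\de(p),\ds(p)>q$. Moreover,
$\ie(p)=|A|\le q$ and $\is(p)=|B|\le q$. Hence $p$ is falling.

The first three cases contradict $\rc_k(S)\le L$, which leaves only the
fourth.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The numbers of marks for $q=4$, with $L=6$ and with $L=10$.
The two numbers in column $i$ add up to $w_i$, the size of block $i$ of
$W_L$.}
\label{tab:marks}
\small
\begin{tabular}{@{}llcccccccccc@{}}
\toprule
&$i$&1&2&3&4&5&6&7&8&9&10\\
\midrule
$L=6$&front of $E_i$&4&4&4&4&0&0&&&&\\
     &back of $F_i$ &0&0&2&2&4&4&&&&\\
\midrule
$L=10$&front of $E_i$&4&4&4&4&3&2&0&0&0&0\\
      &back of $F_i$ &0&0&0&0&1&2&4&4&4&4\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Deriving the two theorems}\label{sec:derivation}

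\begin{proof}[Proof of Theorem~\ref{thm:size}]
Lemma~\ref{lem:construction} gives $N_k(L)\ge w_1+\cdots+w_L$. We prove
the reverse inequality by induction on $L$. Let $\rc_k(S)\le L$.

Suppose that $L<3q$. By Lemma~\ref{lem:symmetry}, we may assume that $S$
has no falling point, reversing the order of the values if necessary.
Lemma~\ref{lem:marking} then gives $|S|\le w_1+\cdots+w_L$.

Suppose that $L\ge3q$, and let $Z$ be the set of points at which no
rollercoaster of $S$ starts. Then $Z$ contains no rollercoaster, so
$|Z|\le N_k(q)=q^2$. Any rollercoaster in $S\setminus Z$ can be joined to
a rollercoaster of $S$ that starts at its last point, and this adds at
least $q$ points. Hence $\rc_k(S\setminus Z)\le L-q$. Since $L-q\ge2q$,
induction gives $|S|\le q^2+q(L-q)=qL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The permutation $W_q$ has $q^2$ points. By Lemma~\ref{lem:construction}
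it contains no rollercoaster, since a rollercoaster has more than $q$
points. For $n\le q^2$, its first $n$ points therefore show that
$f_k(n)=0$.

For $n>q^2$, let $L\ge q$ be the least integer with $N_k(L)\ge n$.
Then $L>q$ and $n>N_k(L-1)$, so every $n$-point permutation has a
rollercoaster of at least $L$ points. The first $n$ points of $W_L$ have
no longer one. Thus $f_k(n)=L$, and this prefix of $W_L$ attains the
value.

It remains to read off $L$ from Theorem~\ref{thm:size}. If $n<2q^2$, then
$L\le2q$, and $2q-L$ is the largest integer whose square is at most
$2q^2-n$. If $n\ge2q^2$, then $L\ge2q$, and $L$ is the least integer with
$qL\ge n$. These are the stated values.
\end{proof}

\section{Further questions}\label{sec:conclusion}
The proof of the guarantee never uses the transitivity of $\inc$ or
$\dec$. Colour the pairs of $[n]$ arbitrarily in red and blue, and for
$p<p'$ write $p\inc p'$ if their pair is red and $p\dec p'$ if it is
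blue. Call a subsequence of $(1,\ldots,n)$ a chain if its consecutive
pairs all have the same colour, and define runs and rollercoasters
accordingly. The arguments above apply unchanged, with an exchange of
the colours in place of the reversal of values. Since permutations give
particular colourings, the exact guarantee for two-colourings is also
$f_k(n)$.

The same definitions make sense for $c\ge3$ colours. Our marking does not
carry over directly, because $E_i$ and $F_j$ need no longer be chains.
What is the exact guarantee in that setting? In particular, is it
$\ceil{n/q^{c-1}}$ for all sufficiently large $n$?

\end{document}
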